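# Hardness of Solving Two-Variable Linear Inequalities in Parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the feasibility problem for linear systems with two variables per inequality (2VPI). Lueker, Megiddo, and Ramachandran [STOC'86] solved it in polylogarithmic parallel time with $N^{O(\log N)}$ processors, where $N$ is the input size. Whether it belongs to NC has remained open. Our main result is a reduction by which a single 2VPI instance of size $2^{O(\sqrt S\log T)}$ carries out $T\le 2^{\sqrt S}$ steps of an arbitrary computation with $S$ bits of memory. Hence 2VPI is not in NC, unless the $2^{O(S)}$ processors of the classical parallel simulation of space $S$ can be reduced to $2^{O(\sqrt S\log T)}$. If the classical simulation is essentially optimal, then so is the algorithm of Lueker et al. The reduction loosely resembles the generic execution of parametric search, placed inside a shortest path instance.

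## 1 Introduction

A 2VPI system is a set of linear inequalities with rational coefficients, each involving at most two variables. We write 2VPI for the problem of deciding whether such a system has a real solution. It generalizes negative cycle detection and captures deterministic Markov decision processes in which every action has its own discount factor. It was also among the first classes of linear programs to be solved in strongly polynomial time [Meg83b].

Its parallel complexity is less well understood. Negative cycle detection is in NC, while feasibility with three variables per inequality is P-complete. For two variables, Lueker, Megiddo, and Ramachandran [LMR90] achieved polylogarithmic time with quasi-polynomially many processors. Whether polynomially many suffice is one of the open problems collected by Greenlaw, Hoover, and Ruzzo [GHR95, Appendix B]. The usual route to a negative answer appears closed, since P-completeness of 2VPI would put all of P into polylogarithmic space.

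**Our results.** We give a negative answer under a hypothesis about general space-bounded computation. Some hypothesis is needed, short of separating NC from P.

The main theorem itself is unconditional (Theorem 4.1 in Section 4). Let $f$ be a map on $d^2$ bits with circuits of depth $O(d)$, and let $k\le d$. We reduce the computation of any bit of the $2^k$-th iterate of $f$ to one 2VPI instance of size $2^{O(kd)}$. The reduction has depth $O(d)$.

To state the consequences, let $\mathrm{SC}^j$ be the class of languages decidable simultaneously in polynomial time and $O(\log^j n)$ space. Let $\mathrm{NC}[a]$ be the class of languages with non-uniform circuits of polylogarithmic depth and size $2^{O(\log^a n)}$. Thus $\mathrm{NC}\subseteq\mathrm{NC}[1]$, and $\mathrm{2VPI}\in\mathrm{NC}[2]$ by [LMR90]. Repeatedly squaring the transition table of a machine gives $\mathrm{SC}^j\subseteq\mathrm{NC}[j]$ [Sav70, Bor77]. For $0<\theta<1$, the following hypothesis limits how far this can be improved.

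**Hypothesis $\mathrm H(\theta)$.** *There are infinitely many $j$ with $\mathrm{SC}^j\not\subseteq\mathrm{NC}[\theta j]$.*

We obtain the following (Corollary 5.1 in Section 5):

- If $\mathrm H(\theta)$ holds for some $\theta>1/2$, then 2VPI is not in NC.
- If $\mathrm H(\theta)$ holds for all $\theta<1$, then 2VPI is not in $\mathrm{NC}[a]$ for any $a<2$. This matches the upper bound of [LMR90].

The hypothesis is a quantitative strengthening of the conjecture $\mathrm{SC}\not\subseteq\mathrm{NC}$, and we do not know how to derive it from that conjecture. Its failure would give a generic way to shortcut the iteration of a hash function on $S$ bits using about $2^{S^\theta}$ processors. No such shortcut exists for a random function given as an oracle (see, e.g., [CP18]), and the sequentiality of iterated hashing is a common assumption in cryptography [BBBF18].

Under an exponential form of the assumption, we also obtain a trade-off between size and depth (Corollary 5.2). It shows that polynomial size requires depth $2^{\Omega(\sqrt{\log N})}$. All these bounds extend to deterministic Markov decision processes with action-dependent discounts (Corollary 6.1 in Section 6).

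Our reduction loosely resembles the way Bringmann, Hansen, and Krinninger [BHK17] compute minimum ratio cycles with Megiddo's parametric search [Meg83a]. They run a parallel algorithm at a parameter value that is not yet known. Every question about this value is answered by a separate computation on edge weights $c(e)-\lambda t(e)$. In our hard instances, the unknown parameter encodes the state of a computation at its midpoint. The second half of the computation runs generically at this state, and a parametric shortest path answers its questions. The second half can therefore be written down without knowing the outcome of the first.

The main difficulty is that each answer displaces the number in which the parameter is stored. This displacement is far larger than the quantities with which the second half computes. We show how to compensate for it with enough accuracy to apply the construction recursively.

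**Prior Work.** For systems with $n$ variables and $m$ inequalities, the two relevant parallel bounds are:

- polylogarithmic time with $mn^{O(\log n)}$ processors [LMR90],
- $\tilde O(n)$ time with polynomially many processors [CM94].

Lueker et al. also give an NC algorithm for constraint graphs of bounded treewidth. For sequential algorithms see [Meg83b, CM94, HN94, Kar22]. The only earlier hardness result for feasibility that we know of is NL-hardness, which already holds for difference constraints.

Several of our ingredients are borrowed. Carstensen [Car83] showed that a parametric shortest path can change $n^{\Omega(\log n)}$ times. Lemma 2.4 is a variant of the construction given for this bound by Mulmuley and Shah [MS01] (see also [GR19]). Foschini, Hershberger, and Suri [FHS14] transferred the bound to time-dependent shortest paths, whose edges apply maps close to the identity. These results bound the number of pieces of a function, and do not address the cost of evaluating it at one point. Our recursion follows Bennett's pattern of computing, using, and uncomputing a checkpoint [Ben89].

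## 2 Preliminaries

We write $a=b\pm c$ for $|a-b|\le c$.

### 2.1 Circuits and Branching Programs

Circuits are Boolean, non-uniform, and of fan-in two. A *branching program* of width 5 and length $M$ has five states, an initial state, and a set of accepting states. Each of its $M$ steps queries a fixed input bit and updates the state according to the answer.

**Theorem 2.1** ([Bar89]). *A Boolean function with a circuit of depth $\Delta$ has a branching program of width 5 and length at most $4^\Delta$.*

**Theorem 2.2** ([BCH86]). *The sum and the product of $r$ integers of $r$ bits can be computed by circuits of depth $O(\log r)$.*

### 2.2 Characterization of Feasibility

All our graphs are *layered*: every edge leads from one layer of vertices to the next. The layers of edges are numbered $1,2,\dots$. There is a source $s$ in the first vertex layer and a sink $s'$ in the last, reachable from $s$. Unless stated otherwise, a path leads from $s$ to $s'$.

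In an *affine graph* $G$, every edge $e$ carries a map $x\mapsto\gamma_ex+c_e$ with $\gamma_e>0$. For a path $\pi$, let $F_\pi$ be the composition of its maps in the order of traversal. Put $F_G(x)=\min_\pi F_\pi(x)$. As all maps are increasing, concatenating two graphs composes their functions.

**Observation 2.3.** *The system consisting of $x_s\le0$, $x_{s'}\ge q$, and $x_w\le\gamma_ex_v+c_e$ for all edges $e=(v,w)$ is feasible if and only if $F_G(0)\ge q$.*

*Proof.* Chaining the inequalities along a path $\pi$ gives $q\le F_\pi(0)$. Conversely, give each vertex reachable from $s$ the least value with which a path started at $0$ arrives there. Give the other vertices sufficiently large values, from the last layer to the first. ∎

### 2.3 Parametric Shortest Paths

Let $B=2^d$. We identify $u\in\{0,1\}^{d^2}$ with a sequence of digits $u_1,\dots,u_d\in\{0,\dots,B-1\}$ and define
$$\lambda_u=\sum_{j=1}^d u_j(4B)^{1-j}\in[0,B).$$

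**Lemma 2.4.** *There is a layered graph $R$ with $2^{O(d)}$ edges, integers $c(e)$ and $t(e)$ of absolute value at most $2^{O(d^2)}$ for each edge, and a path $\pi_u$ for each $u$, such that:*

1. *Under the weights $c(e)-\lambda_ut(e)$, every other path is heavier than $\pi_u$ by at least $1$.*
2. *For every $j$ there is a layer whose edges are labeled by digits and in which $\pi_u$ uses an edge labeled $u_j$.*
3. *For every layer, the numbers $c(e)$ and $t(e)$ of the edge of $\pi_u$ can be computed from $u$ in depth $O(d)$.*

*Proof.* Let $z_j=\sum_{i\ge j}u_i(4B)^{j-i}$. Then $z_1=\lambda_u$, $0\le z_j-u_j\le1/4$, and $z_{j+1}=4B(z_j-u_j)$.

Every vertex layer consists of *rows* $0,\dots,dB$. Some edges carry a label $(j,r)$. Call a path *correct* if each of its labels $(j,r)$ has $r=u_j$. For $1\le j\le d+1$ and integers $a$ and $g\ge1$, we construct a graph $Z(j,a,g)$ with the following property. There is a number $\phi$, depending on $u$, such that for every path from row $i$ of the first layer to the last layer:

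- if it is correct, it ends in row $i$ and has weight $\phi+aiz_j$;
- otherwise it has weight at least $\phi+aiz_j+g$.

The graph $Z(1,a,g)$ has one layer, with edges $i\to i$ having $c=0$ and $t=-ai$. For the inductive step, put $h=2g+8|a|dB^3$ and $g'=10hdB^2$. Then $Z(j+1,a,g)$ is the concatenation of:

1. $Z(j,\,2h+4Ba,\,g')$;
2. a layer of edges $i\to i+r$ with $c=hr^2-4Bair$, $t=0$, and label $(j,r)$;
3. $Z(j,\,-4h,\,g')$;
4. a layer of edges $i\to i-r$ with $c=hr^2$, $t=0$, and label $(j,r)$;
5. $Z(j,\,2h,\,g')$.

Here $r$ ranges over all digits for which the head is a row. Let $\phi'$ be the sum of the numbers $\phi$ of the three subgraphs.

Suppose a path from row $i$ is correct within the three subgraphs and uses digits $r,r'$ in the two new layers. Its weight is
$$\phi'+4Bai(z_j-r)+h(r^2-2rz_j)+h(r'^2-2r'z_j).$$
For $r=r'=u_j$ this equals $\phi+aiz_{j+1}$, where $\phi=\phi'+2h(u_j^2-2u_jz_j)\le\phi'$. Every integer $r\ne u_j$ satisfies $(r-z_j)^2-(u_j-z_j)^2\ge1/2$. Any other choice of $r,r'$ therefore increases the weight by at least $h/2-4|a|dB^3=g$.

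Suppose instead that the path is incorrect within some subgraph. Since $z_j\le B$ and rows are at most $dB$, its weight is at least
$$\phi'+g'-(8h+8B|a|)dB^2\ \ge\ \phi'+h\ \ge\ \phi+aiz_{j+1}+g.$$
This completes the induction.

Take $R=Z(d+1,0,1)$, with source and sink in row $0$. A correct path $\pi_u$ exists because its row in each layer is the sum of a fixed subset of the digits. It is unique, and Properties 1 and 2 follow. There are $O(3^d)$ layers, and each level of the recursion multiplies $\max(|a|,g)$ by at most $2^{O(d)}$. For Property 3, compute the row and the label, which have $O(d)$ bits, and look up $c(e)$ and $t(e)$ in a table. ∎

### 2.4 Switched Graphs

Fix $1\le k\le d$ and put
$$T=2^k,\qquad D=2T^2,\qquad Q=2^{d^3},\qquad \varepsilon=2^{-8^d}.$$
The number $Q$ will bound the sizes of all graphs, and $\varepsilon^D$ is our working precision. We assume that $d$ is sufficiently large. In particular, $\sum_{e\in R}(|c(e)|+|t(e)|)\le Q$ and
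$$Q^{2D+10}\,\varepsilon\le1. \tag{1}$$
We use (1) without further mention to absorb powers of $Q$.

A *translation* of amount $a$ is the map $x\mapsto x+a$. A *scaling* of amount $a$ is the map $x\mapsto\exp(a)x$. Amounts are real numbers until we round them in Section 4.2.

**Definition 2.5.** In a *switched graph* $G$, every edge carries a translation or a scaling, together with a Boolean function $\beta$ of $u\in\{0,1\}^{d^2}$, called its *switch*. For a given $u$, the edge applies its map if $\beta(u)=1$ and the identity otherwise. We write $F_{G,u}$ for the function of the resulting affine graph. The graph is *plain* if all switches are constantly $1$.

**Definition 2.6.** A switched graph has *level $j$* if its scalings and translations have amounts of absolute value at most, respectively,
$$\alpha_j=\varepsilon^{2j+1}\qquad\text{and}\qquad\kappa_j=\varepsilon^{j^2+3j}.$$

A graph of level $j$ also has every smaller level. In a graph of level $0$ with at most $Q$ edges, every subpath has slope in $[1/2,2]$. The function of such a graph is therefore 2-Lipschitz.

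## 3 Running a Graph at an Unknown Parameter

In this section we confine the dependence of a switched graph on $u$ to a short prefix and a short suffix. The prefix writes $u$ into the number being processed, and the suffix removes it. The part in between is the same for all $u$.

**Theorem 3.1.** *There is an absolute constant $c_1$, and for every constant $c$ a constant $c_2$, with the following property. Let $G$ be a switched graph of level $j$, where $1\le j<T$, with $m\le\sqrt Q$ edges and switches of depth at most $cd$. Then there are*

- *a plain graph $\hat G$ with at most $2^{c_2d}m$ edges, and*
- *switched paths $\mathrm{In}$ and $\mathrm{Out}$ with at most $2^{c_1d}$ edges and switches of depth at most $c_1d$,*

*all of level $j-1$, such that for all $u$ and $|y|\le\kappa_j$ the number $x=F_{\hat G}(F_{\mathrm{In},u}(y))$ satisfies*
$$|x|\le\kappa_{j-1}\qquad\text{and}\qquad F_{\mathrm{Out},u}(x)=F_{G,u}(y)\pm\varepsilon^{D-1}.$$

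Throughout the section, let $\eta=\varepsilon^{2j}$ and $\delta=\varepsilon\kappa_{j-1}$. Then $\eta\le\varepsilon^2$, $\varepsilon^D\le\delta\le\varepsilon$, and
$$\alpha_j=\varepsilon\eta,\qquad\kappa_j=\varepsilon\eta\delta,\qquad\alpha_{j-1}=\eta/\varepsilon,\qquad\kappa_{j-1}=\delta/\varepsilon.$$

### 3.1 Reading the Parameter

The *reader* is the plain graph obtained from $R$ by replacing every edge $e$ with a scaling of amount $-\eta t(e)$ followed by a translation of amount $\eta c(e)$. Let $H_u$ be the affine map of the path $\pi_u$ in the reader.

**Lemma 3.2.** *Let $|x-\lambda_u|\le\varepsilon$. Every path $\pi$ of the reader satisfies $|F_\pi(x)-x|\le\eta Q^3$. If $\pi\ne\pi_u$, then $F_\pi(x)\ge H_u(x)+\eta/2$.*

*Proof.* Let $\pi_{>e}$ be the part of $\pi$ after $e$. Then
$$F_\pi(x)=\exp(-\eta t(\pi))\,x+\eta\sum_{e\in\pi}c(e)\exp(-\eta t(\pi_{>e})). \tag{2}$$
Expanding the exponentials and using $|x|\le Q$ gives
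$$F_\pi(x)=x+\eta\big(c(\pi)-\lambda_ut(\pi)\big)\pm\big(\eta\varepsilon Q+3\eta^2Q^3\big).$$
The error term is at most $\eta/4$. The first claim follows directly, and the second follows from Property 1 of Lemma 2.4. ∎

Thus the reader identifies $u$, but it also applies $H_u$ to the current number. After $n$ readers, the original offset from $\lambda_u$ is recovered by the increasing map
$$Y_n(x)=H_u^{-n}(x)-\lambda_u=\exp(n\eta\tau_u)\,x-b_n(u), \tag{3}$$
where
$$\tau_u=t(\pi_u),\qquad b_n(u)=\lambda_u+H_u(0)\sum_{i=1}^n\exp(i\eta\tau_u).$$
For $0\le n\le Q$ we have $|\tau_u|\le Q$ and $|b_n(u)|\le Q$. The next lemma expresses these quantities through switches.

**Lemma 3.3.** *Let $0\le n\le Q$ and $|\mu|\le\varepsilon$, and let $\varphi(u)$ be $\mu\tau_u$ or $\mu b_n(u)$. There are real numbers $a_i$ with $|a_i|\le2|\mu|Q$ and switches $\beta_i$ of depth $O(d)$ such that, for all $u$,*
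$$\sum_i a_i\beta_i(u)=\varphi(u)\pm\varepsilon^D.$$
*The number of terms is at most $\ell=2^{O(d)}$. The hidden constants are absolute.*

*Proof.* If $|\mu|Q<\varepsilon^D$, take the empty sum. Otherwise it suffices to compute, in depth $O(d)$, an integer multiple $\tilde\varphi(u)$ of $\varepsilon^D$ within $\varepsilon^D$ of $\varphi(u)$. Indeed, $|\tilde\varphi(u)|\le2|\mu|Q\le1$, and we can use one term for each choice of a sign and a binary position of weight at most $2|\mu|Q$. This gives $O(D8^d)$ terms.

By Lemma 2.4 and Theorem 2.2, the costs along $\pi_u$ and the suffix sums of $t$ can be computed in depth $O(d)$. By (2), it remains to evaluate the functions $z\mapsto\exp(z)$ and $z\mapsto\sum_{i=1}^n\exp(iz)$ at arguments with $Q|z|\le\varepsilon$. Replace them by their Taylor polynomials of degree $D+1$, which changes each value by at most $2Q\varepsilon^{D+2}$.

The Taylor coefficients, $\eta$, and $\mu$ have absolute value at most $1/\varepsilon$. We hard-wire them with $O(D8^d)$ bits of precision, so that the total error stays below $\varepsilon^D/2$. The computation consists of a constant number of stages of iterated sums and products of $2^{O(d)}$ numbers with $2^{O(d)}$ bits, followed by rounding. Theorem 2.2 gives depth $O(d)$. ∎

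By (3), a translation applied after some readers changes the offset by an amount that depends on $u$. We remove this dependence by polynomial extrapolation.

**Lemma 3.4.** *For every integer $1\le p\le Q$ there are numbers $w_{p,0},\dots,w_{p,D-1}$ of absolute value at most $Q^{2D}$ such that, whenever $p|\omega-1|\le\varepsilon$,*
$$\sum_{i=0}^{D-1}w_{p,i}\,\omega^{p+i}=1\pm4\varepsilon^D.$$

*Proof.* We have $\omega^{-p}=\sum_{r\ge0}\binom{-p}{r}(\omega-1)^r$ and $\big|\binom{-p}{r}\big|\le p^r$. Write the sum of the terms with $r<D$ as $\sum_iw_{p,i}\omega^i$. Its coefficients have absolute value at most $\sum_{r<D}(2p)^r\le Q^{2D}$. The omitted terms sum to at most $2\varepsilon^D$ in absolute value. Now multiply by $\omega^p\le2$. ∎

### 3.2 The Construction

Fix $M=2^{O(d)}$ so large that the conjunction of a switch of $G$ with any switch from Lemma 3.3 has a branching program of length $M$. This is possible by Theorem 2.1, since the depth bound in Lemma 3.3 does not depend on $n$. Shorter programs are padded to length exactly $M$.

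A *block* of amount $a$ and switch $\beta$, starting in layer $p$, is a sequence of $D$ translations of amounts $aw_{p,0},\dots,aw_{p,D-1}$, all with switch $\beta$. The construction has five steps.

1. Divide all translation amounts of $G$ by $\delta$. In the resulting graph $G_1$, all amounts have absolute value at most $\varepsilon\eta$, and $F_{G,u}(y)=\delta F_{G_1,u}(y/\delta)$.

2. Obtain $G_2$ by replacing every edge of $G_1$ with a sequence of exactly $1+D\ell$ edges, padded at the end with identity edges.
   - A translation of amount $a$ and switch $\beta$ becomes one block of amount $a$ and switch $\beta$.
   - A scaling of amount $a$ and switch $\beta$ is kept as the first edge of its sequence. Let $p$ be its layer in $G_2$, and apply Lemma 3.3 to $(1-\exp(a))\,b_{pM}(u)$. For each term $a_i\beta_i$, append a block of amount $a_i$ and switch $\beta\wedge\beta_i$.

3. Obtain the plain graph $G_3$ by replacing every edge $e$ of $G_2$ with a copy of the branching program of its switch, as follows.
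   - Create a vertex for each state at each time $0,\dots,M$. Identify the initial state at time $0$ with the tail of $e$.
   - For each step, state, and possible answer, attach a copy of the reader to the vertex of that state. Join its sink to the resulting state by an identity edge.
   - In this copy, consider the layer from Property 2 of Lemma 2.4 for the digit containing the queried bit. Delete all edges whose label contradicts the answer.
   - Join each state at time $M$ to the head of $e$. These edges carry the map of $e$ for accepting states and the identity otherwise.

4. Obtain $\hat G$ by multiplying all translation amounts of $G_3$ by $\delta$. Every path of $G_3$ traverses the same number of readers. Call this number $n$.

5. Using Lemma 3.3, let $\mathrm{In}$ consist of one switched translation for each term of $\delta b_0(u)=\delta\lambda_u$. Let $\mathrm{Out}$ consist of one switched scaling for each term of $n\eta\tau_u$, followed by one switched translation for each term of $-\delta b_n(u)$.

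Steps 2 and 3 each multiply the number of edges by $2^{O(d)}$. Hence $G_3$ has at most $Q$ edges, and $pM\le n\le Q$ for every layer $p$ of $G_2$, as Lemmas 3.3 and 3.4 require. Moreover, all amounts in $G_2$ have absolute value at most
$$4\varepsilon\eta Q\cdot Q^{2D}\le\eta/Q^3. \tag{4}$$

#### 3.2.1 Correctness

Fix $u$. Call a path of $G_3$ *honest* if it follows $\pi_u$ in every reader it traverses. The path $\pi_u$ survives exactly in those copies that belong to the true answer. Honest paths therefore correspond bijectively to paths of $G_2$. For each edge of $G_2$, the honest path first applies $H_u^M$ and then the map that this edge has for $u$.

We first show that a false answer never pays off.

**Lemma 3.5.** *If $|x-\lambda_u|\le\varepsilon/2$, then $F_{G_3}(x)$ is attained by an honest path, and $|F_{G_3}(x)-\lambda_u|\le\varepsilon$.*

*Proof.* Follow an arbitrary path, starting with $x$. Suppose the current number is within $\varepsilon$ of $\lambda_u$. Then a reader moves it by at most $\eta Q^3$, by Lemma 3.2. An edge outside the readers moves it by at most $2\eta/Q^2$, by (4). The total movement is at most $\eta Q^4\le\varepsilon/2$. By induction, the number is within $\varepsilon$ of $\lambda_u$ whenever the path is outside a reader.

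After $i$ readers, let $\xi$ be the current number minus $H_u^i(x)$. Initially $\xi=0$. Let $\sigma$ be the slope of $H_u$. Then:

- a reader traversed along $\pi_u$ multiplies $\xi$ by $\sigma$;
- any other traversal multiplies $\xi$ by $\sigma$ and adds at least $\eta/2$;
- every other edge changes $\xi$ by at most $2\eta/Q^2$.

The powers $\sigma^i$ with $i\le Q$ lie in $[1/2,2]$. So an honest path ends with $\xi\le4\eta/Q$, and any other path ends with $\xi\ge\eta/4-4\eta/Q>4\eta/Q$. ∎

Next we show that the honest paths simulate $G_1$ on the offset.

**Lemma 3.6.** *If $|y|\le\varepsilon/2$, then $Y_n(F_{G_3}(\lambda_u+y))=F_{G_1,u}(y)\pm4Q\varepsilon^D$.*

*Proof.* Take a path of $G_1$ and the corresponding honest path of $G_3$, started at $x_0=\lambda_u+y$. Let $x_p$ be the number reached after simulating $p$ layers of $G_2$. Put $y_p=Y_{pM}(x_p)$, so that $y_0=y$, and let $\omega=\exp(M\eta\tau_u)$.

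By definition, $Y_{pM}\circ H_u^M=Y_{(p-1)M}$. Hence (3) shows that the edge in layer $p$ of $G_2$ acts as follows:
$$y_p=\begin{cases}y_{p-1}&\text{if it applies the identity,}\\ y_{p-1}+a\omega^p&\text{if it applies a translation of amount }a,\\ \exp(a)\,y_{p-1}+(\exp(a)-1)\,b_{pM}(u)&\text{if it applies a scaling of amount }a.\end{cases}$$
We have $p|\omega-1|\le2\eta Q^2\le\varepsilon$. By Lemma 3.4, a block of amount $a$ whose switch is on adds $a(1\pm4\varepsilon^D)$ to the offset.

Now consider an edge of $G_1$. If its switch is off, its whole sequence leaves the offset unchanged. If it is an active translation, its block simulates it with error at most $\varepsilon^D$. If it is an active scaling of amount $a$, the blocks after it add
$$(1-\exp(a))\,b_{pM}(u)\pm2\varepsilon^D,$$
because their amounts have total absolute value below $1/4$. This cancels the unwanted term of the scaling.

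Each edge of $G_1$ is thus simulated with error at most $2\varepsilon^D$. There are at most $Q$ edges, and later scalings amplify an error by a factor of at most $2$. The final offset therefore differs from the value of the path of $G_1$ by at most $4Q\varepsilon^D$. Since $Y_n$ is increasing, the claim follows from Lemma 3.5 by taking minima. ∎

We can now verify the two estimates of Theorem 3.1. Let $|y|\le\kappa_j$, so that $|y/\delta|\le\varepsilon/2$, and put
$$x^*=F_{\hat G}(\delta\lambda_u+y)=\delta F_{G_3}(\lambda_u+y/\delta).$$
We have $F_{\mathrm{In},u}(y)=\delta\lambda_u+y\pm\varepsilon^D$, and $F_{\hat G}$ is 2-Lipschitz. Hence $x=x^*\pm2\varepsilon^D$. Lemma 3.5 gives $|x^*|\le\delta(B+1)$, so $|x|\le\delta Q\le\kappa_{j-1}\le1$.

By Lemma 3.3, equation (3), and Lemma 3.6,
$$\begin{aligned}F_{\mathrm{Out},u}(x)&=\exp(n\eta\tau_u)\,x^*-\delta b_n(u)\pm9\varepsilon^D\\&=\delta\,Y_n(x^*/\delta)\pm9\varepsilon^D\\&=F_{G,u}(y)\pm(4Q+9)\varepsilon^D.\end{aligned}$$
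The error is at most $\varepsilon^{D-1}$.

#### 3.2.2 Size and Level

We have already seen that $\hat G$ has $2^{O(d)}m$ edges, where the constant depends only on $c$. The paths $\mathrm{In}$ and $\mathrm{Out}$ have at most $2\ell$ edges. Their switches come from Lemma 3.3 alone, so $c_1$ is absolute.

All amounts in $G_3$ have absolute value at most $\eta Q$. Consequently, in $\hat G$, $\mathrm{In}$, and $\mathrm{Out}$, the scaling amounts are bounded by $2\eta Q^2\le\alpha_{j-1}$ and the translation amounts by $2\delta Q\le\kappa_{j-1}$. All three have level $j-1$. This completes the proof of Theorem 3.1.

## 4 Reduction from Iterated Functions

We now prove the main theorem. The iterated map may depend on a read-only input $z$.

**Theorem 4.1.** *For every constant $c_0$ there is a constant $C$ with the following property. Let $1\le k\le d$. Let $f_z\colon\{0,1\}^{d^2}\to\{0,1\}^{d^2}$ be maps such that $f_z(u)$ is computed from $(z,u)$ in depth $c_0d$, and fix a bit position. Then a circuit of depth at most $Cd$ and size at most $2^{Ckd}$ maps $(z,u)$ to a 2VPI system of at most $2^{Ckd}$ bits. The system is feasible if and only if the chosen bit of $f_z^{2^k}(u)$ is $1$.*

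For bounded $d$, a circuit of constant size can compute the answer. So assume that $d$ is large. For now fix $z$ and write $f=f_z$.

### 4.1 Doubling the Number of Iterations

Call a switched path *short* if it has at most $2^{c_1d}$ edges and switches of depth at most $c_1d$. Let $c_2$ be the constant of Theorem 3.1 for $c=c_0+c_1$.

**Lemma 4.2.** *Let $0\le i\le k$, and let $\Psi$ be a short path of level $j$, where $2^i-1\le j<T$. There is a switched graph $\Gamma_i(\Psi)$ such that, for all $u$ and $|y|\le\kappa_j$,*
$$F_{\Gamma_i(\Psi),u}(y)=F_{\Psi,f^{2^i}(u)}(y)\pm(4^i-1)\varepsilon^{D-1}.$$
*It has level $j-2^i+1$, at most $2^{c_1d}(2^{c_2d}+2)^i$ edges, and switches of depth at most $(c_0+c_1)d$.*

*Proof.* Obtain $\Gamma_0(\Psi)$ from $\Psi$ by replacing every switch $\beta$ with $\beta\circ f$.

For the step from $i$ to $i+1$, assume $j\ge2^{i+1}-1$. The graph $G=\Gamma_i(\Psi)$ has level $j'=j-2^i+1\ge2^i$ and at most $2^{O(d^2)}\le\sqrt Q$ edges. Theorem 3.1 yields a plain graph $\hat G$ and short paths $\mathrm{In}$ and $\mathrm{Out}$, all of level $j'-1\ge2^i-1$. The induction hypothesis therefore applies to both paths. Define $\Gamma_{i+1}(\Psi)$ as the concatenation of
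$$\Gamma_i(\mathrm{In}),\qquad\hat G,\qquad\Gamma_i(\mathrm{Out}).$$
Its level is $j'-2^i=j-2^{i+1}+1$, and the bound on the number of edges is immediate. The depth of the switches does not grow, because $\hat G$ is plain.

Put $v=f^{2^i}(u)$, $x=F_{\hat G}(F_{\mathrm{In},v}(y))$, and $\rho=(4^i-1)\varepsilon^{D-1}$. We have $|y|\le\kappa_j\le\kappa_{j'}$, so Theorem 3.1 gives $|x|\le\kappa_{j'-1}$. Then
$$\begin{aligned}F_{\Gamma_{i+1}(\Psi),u}(y)&=F_{\Gamma_i(\mathrm{Out}),u}(x)\pm2\rho\\&=F_{\mathrm{Out},v}(x)\pm3\rho\\&=F_{G,v}(y)\pm(3\rho+\varepsilon^{D-1})\\&=F_{\Psi,f^{2^i}(v)}(y)\pm(4\rho+\varepsilon^{D-1}).\end{aligned}$$
The first line uses the induction hypothesis for $\mathrm{In}$ and the fact that the rest of the graph is 2-Lipschitz. The other lines use, in order, the hypothesis for $\mathrm{Out}$, Theorem 3.1, and the hypothesis for $\Psi$. Finally, $f^{2^i}(v)=f^{2^{i+1}}(u)$ and $4\rho+\varepsilon^{D-1}\le(4^{i+1}-1)\varepsilon^{D-1}$. ∎

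### 4.2 Obtaining the System of Inequalities

*Proof of Theorem 4.1.* Let $\kappa=\kappa_{T-1}=\varepsilon^{T^2+T-2}$. Let $\Psi$ be a single translation of amount $\kappa$, switched by the chosen bit. The graph $\Gamma=\Gamma_k(\Psi)$ has level $0$ and $2^{O(kd)}$ edges. If $b$ is the chosen bit of $f^T(u)$, then
$$F_{\Gamma,u}(0)=b\kappa\pm\varepsilon^{D-2}.$$

Round every slope and every translation amount to the nearest multiple of $\varepsilon^D$. The results have $2^{O(d)}$ bits. Before rounding, all numbers along a path started at $0$ have absolute value at most $2Q$. Each edge thus introduces an error of at most $3Q\varepsilon^D$, which later edges amplify by a factor of at most $2$. The value of a path changes by at most $6Q^2\varepsilon^D\le\varepsilon^{D-1}$.

Since $D-2\ge T^2+T$, the total error is below $\kappa/2$. By Observation 2.3 with $q=\kappa/2$, the system of the rounded graph is feasible if and only if $b=1$.

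It remains to compute the system from $(z,u)$. In Step 3 of Section 3.2, choose the branching programs for the switches as functions of both arguments. Once $z$ is fixed, a step that queries a bit of $z$ is implemented as a step that queries an arbitrary bit of $u$ and ignores the answer. The bit of $z$ only determines to which states the subsequent identity edges lead.

The layers and all amounts are then independent of $z$, and the head of each edge depends on at most one bit of $z$. Later replacements preserve this property. Each edge of $\Gamma$ carries one of two fixed maps, selected by a switch of depth $O(d)$. With fixed-length encodings, every bit of the system is therefore computed in depth $O(d)$. The total size is $2^{O(kd)}$. ∎

## 5 Lower Bounds for Parallel Algorithms

We first apply the reduction to the transition function of a Turing machine.

**Corollary 5.1.** *Let $a\ge1$. If $\mathrm{2VPI}\in\mathrm{NC}[a]$, then $\mathrm{SC}^j\subseteq\mathrm{NC}[a(j/2+1)]$ for every $j\ge2$. Consequently, $\mathrm H(\theta)$ implies $\mathrm{2VPI}\notin\mathrm{NC}[a]$ for all $1\le a<2\theta$.*

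*Proof.* Consider a machine that uses polynomial time and $O(\log^jn)$ space on inputs $z$ of length $n$. Choose $k=\Theta(\log n)$ such that $2^k$ exceeds its running time. Choose $d=\Theta(\log^{j/2}n)$ such that $d\ge k$ and a configuration fits into $d^2$ bits, one of which records acceptance.

Let $f_z$ map each configuration to its successor and fix halting configurations. It has depth $O(\log n)=O(d)$. Theorem 4.1 reduces acceptance, in polylogarithmic depth, to a system of $2^{O(\log^{j/2+1}n)}$ bits. Composing this with the assumed circuits proves the inclusion. If $a<2\theta$, then $a(j/2+1)\le\theta j$ for all large $j$, contrary to $\mathrm H(\theta)$. ∎

If iteration remains sequential even against exponentially many processors, as it does for a random oracle, we obtain a full trade-off.

**Corollary 5.2.** *Assume there are $\theta>0$ and maps $f_d$ on $d^2$ bits, of depth $O(d)$, with the following property: for all large $d$ and all $1\le k\le d$, every circuit of size at most $2^{\theta d^2}$ for $f_d^{2^k}$ has depth at least $2^{\theta k}$. Then any circuit of size $W\ge N$ and depth $\Delta\ge\log N$ that decides 2VPI on instances of at most $N$ bits satisfies*
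$$\log W\cdot(\log\Delta)^2=\Omega(\log^2N).$$

*Proof.* Put $k=\lceil(2/\theta)\log\Delta\rceil$ and $d=\lfloor\log N/(Ck)\rfloor$. If $k>d$, then $(\log\Delta)^2=\Omega(\log N)$, and the claim follows from $W\ge N$.

Otherwise, apply Theorem 4.1 to every output bit. This gives a circuit for $f_d^{2^k}$ of size at most $d^2(W+N)$ and depth at most $\Delta+Cd\le2\Delta<2^{\theta k}$. Its size must exceed $2^{\theta d^2}$. Hence $\log W=\Omega(d^2)=\Omega(\log^2N/(\log\Delta)^2)$. ∎

Under this assumption, polylogarithmic depth requires size $N^{\Omega(\log N/(\log\log N)^2)}$, and polynomial size requires depth $2^{\Omega(\sqrt{\log N})}$.

## 6 Hardness of Deterministic Markov Decision Processes

In a deterministic Markov decision process, each action $e$ at a state $w$ has a cost $c_e$, a discount factor $\gamma_e\in(0,1)$, and a successor $v_e$. The values of the states satisfy $x_w=\min_e(c_e+\gamma_ex_{v_e})$. Papadimitriou and Tsitsiklis [PT87] showed that the problem is in NC when all discount factors are equal. Our reduction indicates that this restriction is essential.

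**Corollary 6.1.** *Theorem 4.1 and Corollaries 5.1 and 5.2 also hold for the problem of deciding whether the value of a given state is at least a given threshold. This is true even if all discount factors lie in $[0.49,0.51]$.*

*Proof.* Take the rounded graph from Section 4.2. For every vertex $w\ne s$, add an edge from $s$ to $w$ that translates by $20Q$. A path using such an edge ends at a value of at least $8Q$, so the minimum at $s'$ is unchanged.

Number the vertex layers from $0$. Turn each edge $e=(v,w)$ with $w$ in layer $i$ into an action at $w$ with successor $v$, cost $2^{-i}c_e$, and discount factor $\gamma_e/2$. Give $s$ a loop of cost $0$ and discount factor $1/2$. Every state now has an action, and all discount factors are $1/2\pm\varepsilon$.

By induction on $i$, the value of a state in layer $i$ is $2^{-i}$ times the least number with which a path started at $0$ reaches it. Rescale the threshold accordingly. The encoding length remains $2^{O(kd)}$. ∎

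## 7 Conclusion

We have shown that linear inequalities with two variables can simulate space-bounded computation, with an instance size that is exponential only in about the square root of the space. Under the stated hypotheses, this places 2VPI outside NC and shows that the processor bound of Lueker, Megiddo, and Ramachandran is essentially optimal. The main remaining question is whether $\mathrm{SC}\not\subseteq\mathrm{NC}$ alone excludes an NC algorithm. For polynomially many processors, there is also a gap between our conditional depth bound of $2^{\Omega(\sqrt{\log N})}$ and the near-linear depth of [CM94].
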